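\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Pj}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\tor}{(\C^*)^{n+1}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Pairs-of-pants by clipping monomials]
{Decomposition into pairs-of-pants\\ by clipping monomials}
\author{Claude}
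\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mikhalkin, a smooth projective hypersurface of
dimension $n$ admits a singular torus fibration over an
$n$-dimensional polyhedral complex. The fibration cuts the
hypersurface into pairs-of-pants, and the cycles of the base lift
to Lagrangian spheres.

We give a short proof of this theorem and of its toric version.
The fibration comes from two operations on the monomials of the
defining equation: the small ones are erased and the large ones
are clipped to modulus one. All the regular fibers turn out to be
Lagrangian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main question}
Let $V\subset\cp^{n+1}$ be a smooth hypersurface.
Mikhalkin \cite[Theorems 1 and 1$'$]{Mi} describes $V$ by means of a
map $\lambda:V\to\bar\Pi$, where $\bar\Pi$ is a compactified
tropical hypersurface. The generic fiber is a torus $T^n$. Each
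vertex of the base accounts for one pair-of-pants, that is, one copy
of $\cp^n$ minus $n+2$ generic hyperplanes.

The complex $\bar\Pi$ is the locus where the two largest monomials
have \emph{equal} moduli. On $V$ their moduli are merely
\emph{comparable}, so the moment map does not take $V$ to $\bar\Pi$.
The main difficulty is to correct this while keeping control of the
fibers over all the strata.

\begin{que}
Can this correction be made by one formula, valid at all strata at once?
\end{que}

\subsection{State of knowledge}
\subsubsection{The original construction}
In \cite{Mi} the amoeba of a hyperplane is projected to its spine
along a singular foliation, and the fibers are studied with the
logarithmic Gauss map (see Remark \ref{fold} about this step).
The hyperplane is made cylindrical at infinity by induction on
dimension. The foliations are then patched along $\Pi$, and amoebas
are shown to converge to $\Pi$ by means of Kapranov's theorem and
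Maslov's dequantization. The spheres come from Viro's patchworking
theorem \cite{Vi}.

\subsubsection{Localization by cut-off functions}
Abouzaid \cite[\S4]{Ab} replaced the induction with explicit cut-off
functions and checked symplecticity by Donaldson's criterion
\cite{Do}. Versions in toric varieties are in \cite{AAK} and
\cite{Ya}. This simplifies the hypersurface. Its amoeba is still
thick, however, and the projection to $\Pi$ remains to be built.

\subsubsection{Other models}
Kerr and Zharkov \cite{KZ} and Ruddat and Zharkov \cite{RZ} give
polyhedral models lying over $\Pi$, in the topological and
piecewise-linear categories. Fern\'andez de Bobadilla and Pe{\l}ka
\cite{FP} construct Lagrangian torus fibrations on large regions of
degenerating K\"ahler manifolds. They use A'Campo's model \cite{AC},
which maps to the dual complex of the degeneration; see also \cite{EM}.

\subsection{Results of the paper}
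We reprove Theorems 1 and 1$'$ of \cite{Mi}. The precise statement
is in Section \ref{results}; here is the idea.

\subsubsection{The fibration}
Take the monomials $w_j$ for homogeneous coordinates. Then $V$ is cut
out by two conditions: $\sum w_j=0$, and $w$ lies on a toric variety
$X$. Let $F(w)$ be the sum $\sum w_j$ with the terms of modulus at most
$\eps$ smoothly erased. Let $G(w)$ be the vector $w$ with the entries
of modulus at least $\eps$ smoothly \emph{clipped}, i.e.\ rescaled to
modulus $1$. We show that $V$ is diffeomorphic to
\[
W'=\{w\ |\ F(w)=0,\ G(w)\in X\}
\]
and take $\lambda=\mu\circ G$, where $\mu$ is the moment map.
If $F(w)=0$, then at least two entries are clipped, so $\lambda$ lands
exactly on $\bar\Pi$. The first condition involves only the large
entries, and the second can be solved for the small ones. So locally
$\lambda$ is the product of the map for a hyperplane with a moment map.

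\subsubsection{What the proof uses}
There is one estimate (Lemma \ref{erase}) and one submersion argument
(Proposition \ref{clip}). We need no foliations, Gauss map, limits of
amoebas, induction over strata or patchworking theorem, and we use no
result of \cite{Mi}. We quote basic toric geometry, the theorems of
Ehresmann and Moser, Alexander duality and the formula for the
geometric genus.

The erasing is the localization of \cite{Mi} and \cite{Ab}, written in
homogeneous coordinates so that the toric boundary needs no separate
treatment. The family $X_t$ below is Viro's, and the signs that produce
the spheres are Mikhalkin's. The clipping is, to my knowledge, new.

\section{Preliminaries}

\subsection{Maximal polyhedral complexes}\label{complexes}
Let $n\ge1$ and let $\Delta\subset\R^{n+1}$ be a convex lattice
polytope with non-empty interior. Put $A=\Delta\cap\Z^{n+1}$ and
$A^\circ=A\cap\Int\Delta$. For a function $v:A\to\R$ put
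$\ell_j(x)=jx-v(j)$, and let $I(x)\subset A$ be the set of $j$ for
which $\ell_j(x)$ is maximal. The convex hulls of the sets $I(x)$,
$x\in\R^{n+1}$, subdivide $\Delta$.

\begin{defn}
The set $\Pi=\{x\ |\ |I(x)|\ge2\}$ is a \emph{maximal dual
$\Delta$-complex} if this subdivision is a unimodular triangulation.
\end{defn}

Fix such a $\Pi$. We call the sets $I(x)$ \emph{simplices}.
Every one-element subset of $A$ is a simplex, and so is every non-empty
subset of a simplex. The open cells of $\Pi$ are the sets
$\Pi_I=\{x\ |\ I(x)=I\}$ with $|I|\ge2$, and $\dim\Pi_I=n+2-|I|$.
Write $\R^I/\R$ for the quotient by the diagonal, and let
$\Sigma_I\subset\R^I/\R$ be the cone where the largest coordinate
occurs at least twice. If $|I|=m+2$, we also denote it by $\Sigma_m$.

The \emph{primitive pieces} of $\Pi$ are the open stars of its vertices
in the barycentric subdivision, the barycenters of unbounded cells
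being placed at infinity. We use only that a primitive piece is open in
$\Pi$, is star-shaped about its vertex, and meets only the open cells
adjacent to that vertex.

\begin{prop}[classical, cf.\ \cite{KKMS}]\label{exist}
For all $n$ and $d$ the simplex
$\Delta_d=\{x_i\ge0,\ \sum x_i\le d\}$ has a maximal dual complex.
\end{prop}
\begin{proof}
Put $u_0=0$ and $u_i=x_1+\dots+x_i$. The hyperplanes $u_i-u_k=c$,
$c\in\Z$, cut each unit cube in the coordinates $u$ into $(n+1)!$
unimodular simplices, and $\Delta_d$ is a union of such simplices.
They are the domains of linearity on $\Delta_d$ of the convex function
$v=\sum_{k<i}\sum_{c=0}^d|u_i-u_k-c|$.
\end{proof}

\subsection{Toric varieties and the compactification of $\Pi$}
We refer to \cite{Fu}, \cite{GKZ} and \cite{Gu} for toric varieties and
their moment maps. Equip $\Pj=\Pj(\C^A)$ with the Fubini--Study form.
For $t>0$ let $X_t\subset\Pj$ be the closure of
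\[
\{[t^{-v(j)}z^j]_{j\in A}\ |\ z\in\tor\},
\]
and let $\hat X_t\subset\C^A\setminus0$ be the cone over it.
Diagonal matrices identify all the $X_t$ with the toric variety
$\C T_\Delta=X_1$. \emph{We assume that its singularities are
isolated.} They are then fixed by the torus, so $\hat X_t$ is smooth at
every point with at least two non-zero coordinates.

The cone $\hat X_t$ is preserved by coordinatewise multiplication by
$(cz^j)_{j\in A}$, where $c\in\C^*$ and $z\in\tor$. Let $\T$ be the
compact torus of such elements with $|c|=|z_i|=1$. Differentiating the
action, we see that for every affine function $\alpha:\R^{n+1}\to\C$
\begin{equation}\label{tangent}
(\alpha(j)y_j)_{j\in A}\ \text{ is tangent to $\hat X_t$ at $y$.}
\end{equation}

For $t>1$ define $\mu_t:X_t\to\Delta$ by
\[
\mu_t(y)=\frac{\sum\rho_j\,j}{\sum\rho_j},\qquad
\rho_j=|t^{v(j)}y_j|^{2/\log t}.
\]
This is continuous in $(t,y)$; we also regard it as a map on
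$\hat X_t$. On the torus it equals $\Phi(x)$, where $x_i=\log_t|z_i|$
and $\Phi:\R^{n+1}\to\Int\Delta$ is a diffeomorphism independent of $t$.
Note that $|t^{-v(j)}z^j|=t^{\ell_j(x)}$.
For $t=e$ we write simply $X$, $\hat X$ and $\mu$. This $\mu$ is the
moment map of $\C T_\Delta$. It is smooth, and its fibers are the
$\T$-orbits. The coordinate $y_j$ is non-zero exactly when $j$ lies in
the smallest face of $\Delta$ containing $\mu_t(y)$.

We identify $\Pi$ with $\Phi(\Pi)$ and let $\bar\Pi$ be its closure in
$\Delta$. For each $j\in A^\circ$ choose $q_j\in\R^{n+1}$ with
$I(q_j)=\{j\}$, and put $p_j=\Phi(q_j)$.

\begin{lem}\label{gap}
There is $\delta>0$ such that for all $t>1$ and $y\in X_t$ the set
\[
J(y)=\{j\ |\ |y_j|>t^{-\delta}\max_i|y_i|\}
\]
is a simplex, and $J(y)=\{j\}$ if $\mu_t(y)=p_j$.
\end{lem}
\begin{proof}
Suppose that a non-empty $J\subset A$ is not a simplex. Write its
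barycenter as a convex combination $\sum_{i\in I}c_i\,i$ over a simplex
$I$. The function
$\sum_{i\in I}c_i\ell_i-\frac1{|J|}\sum_{j\in J}\ell_j$ is constant.
It is positive where $I(x)=I$, because $J\not\subset I$.
Take $\delta$ less than all these constants.
Then $\min_J\ell_j\le\max_A\ell_i-\delta$. So
$\min_J|y_j|\le t^{-\delta}\max_A|y_i|$ on the torus, and by continuity
on $X_t$. Thus $J\ne J(y)$. For the last claim, decrease $\delta$ so
that $\ell_i(q_j)\le\ell_j(q_j)-\delta$ whenever $i\ne j$.
\end{proof}

Next we set up charts. Let $\Delta'$ be a face of dimension $l+1$,
possibly $\Delta$ itself, and let $I\subset\Delta'$ be a simplex with
$|I|\ge2$. Put
\[
k=l+2-|I|,\qquad K=(\C^*)^k\times\C^{n-l},\qquad
B=\R^k\times[0,\infty)^{n-l}.
\]
Let $\nu:K\to B$ be given by $\log|\cdot|$ on the factors $\C^*$ and by
$|\cdot|^2$ on the factors $\C$. The set
$X'=\{y\in X\ |\ y_j\neq0\text{ for all }j\in A\cap\Delta'\}$
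is a smooth affine toric variety, so monomial coordinates identify it
with $(\C^*)^{l+1}\times\C^{n-l}$. Fix $i\in I$. By unimodularity the
invertible monomials $y_j/y_i$, $j\in I\setminus\{i\}$, can be taken
among these coordinates. Hence
\begin{equation}\label{chart}
X'=\big((\C^*)^I/\C^*\big)\times K,\qquad
\mu(X')=(\R^I/\R)\times B,\qquad \mu=\Log\times\nu.
\end{equation}
Here the first projection takes $y$ to the class of
$y_I=(y_j)_{j\in I}$, the map $\Log$ is the coordinatewise
$\log|\cdot|$, and the second equality is a smooth chart on $\Delta$.
Let $O\subset\mu(X')$ be the open set over which all coordinates of
largest modulus have their indices in $I$.

\begin{lem}\label{twice}
We have $\mu(y)\in\bar\Pi$ if and only if $\max|y_j|$ is attained at
least twice. In particular, $\bar\Pi\cap O=(\Sigma_I\times B)\cap O$.
\end{lem}
\begin{proof}
The condition defines a closed set $\Pi'\subset\Delta$ with
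$\Pi'\cap\Int\Delta=\Pi$ and $\Pi'\cap O=(\Sigma_I\times B)\cap O$.
Every $p\in\Pi'$ lies in some $O$: take for $\Delta'$ the smallest face
containing $p$ and for $I$ the indices of the largest coordinates over
$p$. As $\Int B$ is dense in $B$, the set $\Pi$ is dense in $\Pi'$.
\end{proof}

We call the chart chosen in this proof \emph{the chart at $p$}, and we
call $p$ a \emph{$(k,l)$-point}. In this chart
$p\in\{0\}\times\R^k\times\{0\}$, and $k$ is the dimension of the open
cell of $\bar\Pi$ through $p$.

\begin{lem}\label{homology}
The winding numbers about the points $p_j$ give an isomorphism
$H_n(\bar\Pi;\Z)\to\Z^{A^\circ}$. Also
$H^n(\bar\Pi;\Z)=\operatorname{Hom}(H_n(\bar\Pi;\Z),\Z)$.
\end{lem}
\begin{proof}
The set $\Delta\setminus\bar\Pi$ is the disjoint union of the relatively
open sets $D_j$, $j\in A$, over which $|y_j|$ is strictly the largest.
Each $D_j$ is connected, since the image of the convex set
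$\{x\ |\ I(x)=\{j\}\}$ is dense in it. If $j\in A^\circ$, then $y_j=0$
over $\partial\Delta$, so $D_j\subset\Int\Delta$. If $j$ lies on a
facet, then $D_j$ meets $\partial\Delta$: moving $x$ to infinity along
the outer normal of that facet increases none of the ratios $|y_i/y_j|$.
So the bounded components of $\R^{n+1}\setminus\bar\Pi$ are the
$D_j$ with $j\in A^\circ$.

By Lemma \ref{twice} the compact set $\bar\Pi$ is locally contractible.
Alexander duality gives the first claim and shows that $H^n(\bar\Pi;\Z)$
is free. The second claim follows by universal coefficients.
\end{proof}

\subsection{Stratified fibrations and pairs-of-pants}
Both definitions are from \cite{Mi}.

\begin{defn}\label{strat}
A smooth map $\lambda:V\to\bar\Pi$ is a \emph{stratified
$T^n$-fibration} if
\begin{itemize}
\item it is a trivial $T^n$-bundle over every open $n$-cell;
\item over some neighborhood of any $(k,l)$-point it is diffeomorphic to
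a model map that depends only on $k$ and $l$, with base homeomorphic to
$\R^k\times\Sigma_{l-k}\times[0,\infty)^{n-l}$.
\end{itemize}
\end{defn}

\begin{defn}
The \emph{open pair-of-pants} $\PP_m$ is the complement of $m+2$ generic
hyperplanes in $\cp^m$. Equivalently, it is the hypersurface
$\sum w_j=0$ in $(\C^*)^{m+2}/\C^*$.
\end{defn}

\subsection{Two facts from symplectic geometry}
We use Moser's theorem \cite{Mo}, combined with Ehresmann's, in the
following form. \emph{A smooth family $(W_s,\omega_s)$, $s\in[0,1]$, of
closed symplectic manifolds with constant class $[\omega_s]$ is
trivialized by a smooth family of symplectomorphisms $W_0\to W_s$.}
This applies to families of closed symplectic submanifolds of $\Pj$,
and to the segment between two cohomologous K\"ahler forms.

\begin{lem}[Donaldson \cite{Do}]\label{don}
Let $L$ be a complex-linear and $E$ a real-linear map from a Hermitian
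space to $\C$, with operator norms $\|L\|>2\|E\|$. Then $L+E$ is
surjective and its kernel is symplectic.
\end{lem}
\begin{proof}
The complex-linear part $P$ and the antilinear part $P'$ of $L+E$ satisfy
$\|P\|\ge\|L\|-\|E\|>\|E\|\ge\|P'\|$. So the Poisson bracket of the real
and imaginary parts of $L+E$, which is $\pm(\|P\|^2-\|P'\|^2)$, is
non-zero.
\end{proof}

\section{Statement of the results}\label{results}

Let $\C T_\Delta$ have at most isolated singularities, and let
$V\subset\C T_\Delta$ be the closure of the zero set of a generic
polynomial $\sum_{j\in A}a_jz^j$, with the induced symplectic form.
For $\Delta=\Delta_d$ we allow any smooth hypersurface of degree $d$ in
$\cp^{n+1}$. The geometric genus $p_g=h^{n,0}(V)$ equals $|A^\circ|$
by \cite{Kh}; for $\Delta_d$ this is the adjunction formula.

\begin{thm}\label{main}
For each maximal dual $\Delta$-complex $\Pi$ there is a stratified
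$T^n$-fibration $\lambda:V\to\bar\Pi$ such that:
\begin{enumerate}
\item $H^n(\bar\Pi;\Z)\approx\Z^{p_g}$, and
$\lambda^*:H^n(\bar\Pi;\Z)\to H^n(V;\Z)$ is injective;
\item $\lambda^{-1}(U)$ is diffeomorphic to $\PP_n$ for every primitive
piece $U$;
\item the fiber over every point of every open $n$-cell is a Lagrangian
torus;
\item there are $p_g$ Lagrangian embeddings $\phi_j:S^n\to V$ for which
the cycles $\lambda\circ\phi_j$ form a basis of $H_n(\bar\Pi;\Z)$.
\end{enumerate}
For $\Delta=\Delta_d$ such complexes $\Pi$ exist for all $n$ and $d$.
\end{thm}

This contains Theorems 1 and 1$'$ of \cite{Mi}, where (3) is asserted
for one point of each $n$-cell. As in \cite{Mi}, it has the following
consequence.

\begin{cor}\label{lagr}
There are $p_g$ Lagrangian tori and $p_g$ Lagrangian spheres in $V$
whose classes together are linearly independent in $H_n(V;\Q)$.
\end{cor}

\begin{rem}
Definition \ref{strat} does not prescribe the singular fibers, and ours
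differ from those of \cite{Mi}. As in A'Campo's model, the fiber over a
vertex of $\Pi$ is a compact part of the pair-of-pants with non-empty
interior. In particular it is not totally real. The further theorems of
\cite{Mi} (on totally real fibrations, on the affine part of $V$ and on
reconstruction) are not treated here.
\end{rem}

\section{Localization and the example of a hyperplane}

\subsection{Erasing the small monomials}
We normalize homogeneous coordinates in a way that ignores the small
ones. Fix a smooth function $\varphi$ on $[0,\infty)$ with $\varphi=0$ on
$[0,\frac12]$, $\varphi'>0$ on $(\frac12,\infty)$ and $\varphi(1)=1$. Put
\[
\cS=\Big\{w\in\C^A\ \Big|\ \sum\varphi(|w_j|)=1\Big\}.
\]
On $\cS$ we have $\frac12<\max|w_j|\le1$. Each ray from the origin
crosses $\cS$ once, transversally. So $\Pj=\cS/S^1$, and there is a
smooth function $N>0$ on $\C^A\setminus0$ with $w/N(w)\in\cS$.
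Put $r_j=|w_j|/N$.

Choose a constant $C\ge|A|$ such that
\begin{itemize}
\item $\sum_{j:\,w_j\ne0}\|dr_j\|\le C$ at all points of $\cS$
(there $dr_j=d|w_j|-|w_j|\,dN$);
\item $\sum_{j\in A}|\alpha(j)|\le C$ for every barycentric coordinate
$\alpha$ of every top-dimensional simplex of the triangulation.
\end{itemize}
Since $\int_0dr/r$ diverges, there are $0<\eps\le\frac1{4C}$ and a smooth
function $\chi:[0,\infty)\to[0,1]$ with
\[
\chi=0\text{ on }[0,\eps],\qquad
\chi=1\text{ on }[\tfrac12,\infty),\qquad
|r\chi'(r)|\le\frac1{8C^2}.
\]
Finally fix $\tau>e$ with $\tau^{-\delta}<\eps$.
For $a\in(S^1)^A$ and $s\in[0,1]$ put
\[
F_{a,s}(w)=\sum_{j\in A}a_j\big(1-s+s\chi(r_j)\big)w_j.
\]
This function is smooth on $\C^A\setminus0$, and
$F_{a,s}(cw)=cF_{a,s}(w)$ for $c\in\C^*$.

\begin{lem}\label{erase}
Every zero of $F_{a,s}$ in $\cS$ has at least two coordinates of modulus
greater than $\eps$. If $M$ is $\hat X_\tau$, or $\C^I\setminus0$ for some
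$I\subset A$, then $0$ is a regular value of $F_{a,s}|_M$, and its zero
set projects to a closed symplectic submanifold of $\Pj$.
\end{lem}
\begin{proof}
Let $w\in\cS$ be a zero and choose $i$ with $|w_i|>\frac12$. The
coefficient of $w_i$ is $a_i$, so $\sum_{j\ne i}|w_j|>\frac12>|A|\eps$.
This gives the first claim. It also shows that $M$ is smooth at $w$ if
$w\in M$, which we now assume.

At $w$ we have $dF_{a,s}=L+E$, where
\[
L=\sum a_j\big(1-s+s\chi(r_j)\big)\,dw_j,\qquad
E=s\sum a_jw_j\chi'(r_j)\,dr_j.
\]
Here $L$ is complex-linear and $\|E\|\le\frac1{8C}$. To apply
Lemma \ref{don} on $T_wM$ we need a tangent vector $\xi$ with
$\|\xi\|\le C$ and $|L(\xi)|>\frac14$.
For $M=\C^I\setminus0$ take the $i$th basis vector.
For $M=\hat X_\tau$ the set $\{j\ |\ |w_j|\ge\eps\}$ is a simplex by
Lemma \ref{gap}. Let $\alpha$ be the barycentric coordinate of $i$ in a
top-dimensional simplex containing it, and take $\xi=(\alpha(j)w_j)$ as
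in \eqref{tangent}. Then $\|\xi\|\le C$ and
$|L(\xi)|>\frac12-C\eps\ge\frac14$.

So the zero set in $M$ is regular and symplectic. Its tangent space
contains $\C w$, hence meets $w^\perp$ in a symplectic subspace.
On $w^\perp=T_{[w]}\Pj$ the Fubini--Study form is a positive multiple of
the standard one.
\end{proof}

Let $W_{a,s}\subset X_\tau$ be the zero set of $F_{a,s}$.
We write $F=F_{1,1}$ and $W=W_{1,1}$, where $a=1$ means that all $a_j=1$.
On $\cS$ we have $F=\sum\chi(|w_j|)w_j$. Thus
\begin{equation}\label{large}
\begin{gathered}
\text{the condition ``$w\in\cS$ and $F(w)=0$'' involves}\\
\text{only the coordinates of modulus greater than $\eps$.}
\end{gathered}
\end{equation}

\begin{cor}\label{VW}
Up to a constant factor in the symplectic form, $V$ is symplectomorphic
to $W$.
\end{cor}
\begin{proof}
We apply Moser's theorem three times. First, $W$ is symplectomorphic to
$W_{1,0}$. Second, a diagonal matrix takes $W_{1,0}$ biholomorphically to
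a transverse hyperplane section of $\C T_\Delta$ missing the singular
points, and it preserves the K\"ahler class. Third, such sections form a
Zariski open, hence connected, family, which contains $V$. (For
$\Delta_d$ the form induced from $\Pj$ is cohomologous to $d$ times the
K\"ahler form induced from $\cp^{n+1}$.)
\end{proof}

\subsection{Clipping the large monomials}
Fix a smooth function $g:[0,\infty)\to[0,1]$ with
\[
g(r)=r\text{ near }0,\qquad g'>0\text{ on }[0,\eps),\qquad
g=1\text{ on }[\eps,\infty).
\]
For $r$ slightly less than $\eps$ we take
$\log g(r)=-\exp(-e^{1/(\eps-r)})$. The point of this choice is that
the function $b=\log g/(\log g)'$ on $(0,\eps)$ equals
$-(\eps-r)^2e^{-1/(\eps-r)}$ near $\eps$. So it extends smoothly by zero
to $(0,\infty)$.

Let $G:\C\to\C$ be the smooth map that keeps the argument and applies
$g$ to the modulus. It takes the disk $\{|w|<\eps\}$ diffeomorphically
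onto the open unit disk, and everything else to the unit circle.
We apply $G$ to vectors coordinatewise.

\subsection{The hyperplane}
For $I\subset A$ with $|I|\ge2$ put $\cS_I=\cS\cap\C^I$ and
\begin{gather*}
Q_I=\{w\in\cS_I\cap(\C^*)^I\ |\ F(w)=0\}/S^1,\\
\lambda_I=\Log\circ G:Q_I\to\Sigma_I.
\end{gather*}
The values lie in $\Sigma_I$ by the first claim of Lemma \ref{erase}.
Up to renaming the coordinates, $\lambda_I$ depends only on $|I|$.

\begin{lem}\label{model}
The dilations of $\Sigma_I$ lift to a smooth flow on $Q_I$.
If $U\subset\Sigma_I$ is an open neighborhood of $0$ that is star-shaped
about $0$, then $\lambda_I^{-1}(U)$ is diffeomorphic to $\PP_{|I|-2}$.
In particular, $Q_I$ is a point if $|I|=2$.
\end{lem}
\begin{proof}
The time-$s$ flow of $b(r)\,\partial/\partial r$ on $\C^*$, where $r$ is
the modulus, multiplies $\log g(r)$ by $e^s$. It is complete, and it
fixes the points with $r\ge\eps$. Apply it to all the coordinates.
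By \eqref{large} this gives a flow on $Q_I$, which covers the dilations.
Let $\zeta$ be its generator.

By Lemma \ref{erase} the zero sets of $F_{1,s}$ in $\Pj(\C^I)$ form a
smooth family transverse to all coordinate subspaces. We can therefore
lift $\partial/\partial s$ to a field on this family tangent to all
coordinate hyperplanes. Its flow identifies $\PP_{|I|-2}$ (at $s=0$)
with $Q_I$ (at $s=1$).

It remains to identify $Q'=\lambda_I^{-1}(U)$ with $Q_I$, which is done
as for star-shaped domains in $\R^m$. The map $\lambda_I$ is proper,
because $\max_j\log g(|w_j|)=0$. So the preimage $Q''$ of a small open
ball about $0$ is relatively compact in $Q'$. Choose a smooth $f>0$ on
$Q'$, equal to $1$ on $Q''$, such that $f\zeta$ is bounded in some complete
metric on $Q'$. Then $f\zeta$ is complete. Since $U$ is star-shaped, all
backward trajectories of $f\zeta$ in $Q'$, like those of $\zeta$ in $Q_I$,
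enter $Q''$ and stay there. Hence $\exp(s\zeta)\circ\exp(-sf\zeta)$ is
locally independent of $s$ for large $s$. It defines a smooth map
$Q'\to Q_I$, whose inverse is defined in the same way by
$\exp(sf\zeta)\circ\exp(-s\zeta)$.
\end{proof}

\begin{rem}\label{fold}
In \cite[\S4.3]{Mi} the fibration of the hyperplane is deduced from the
transversality of a symmetric foliation to the image of the real locus
under $\Log$. This transversality can fail. For $n=3$ the real point
$w=[1:1:-\frac23:-\frac23:-\frac23]$ lies over the open cell
$x_0=x_1>x_2,x_3,x_4$. By symmetry the leaf crosses this cell in the
direction $(1,-1,0,0,0)$. That direction lies in the tangent hyperplane
$\sum w_j\,dx_j=0$ to the image of the real locus.
The map $\lambda_I$ requires no such transversality.
\end{rem}

\section{Proof of the main theorem}

\subsection{Construction of the fibration}
Choose a smooth path $(\kappa(s),t(s))$, $s\in[0,1]$, along which first
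$\kappa$ increases from $0$ to $1$ with $t=\tau$, and then $t$ decreases
from $\tau$ to $e$ with $\kappa=1$. Put
$G_s=(1-\kappa(s))\operatorname{id}+\kappa(s)G$ and
\[
Y_s=\{w\in\cS\ |\ G_s(w)\in\hat X_{t(s)},\
|w_j|>\eps\text{ for at least two }j\}.
\]
The torus $\T$ acts on each $Y_s$. For $w\in Y_s$ all the coordinates of
$G_s(w)$ have modulus at most $1$. If $|w_j|\ge\eps$, then $|G_s(w_j)|$ is
at least $\eps>\tau^{-\delta}$ on the first part of the path, and equals
$1$ on the second. So, in the notation of Lemma \ref{gap},
\begin{equation}\label{inJ}
\{j\ |\ |w_j|\ge\eps\}\subset J(G_s(w)).
\end{equation}

\begin{prop}\label{clip}
The sets $Y_s$ are manifolds, and there is a smooth family of
$\T$-equivariant diffeomorphisms $\psi_s:Y_0\to Y_s$ with
$\psi_0=\operatorname{id}$. Neither $\psi_s$ nor its inverse changes a
coordinate of modulus greater than $\eps$.
\end{prop}
\begin{proof}
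Let $Y=\{(s,w)\ |\ w\in Y_s\}$. Fix a point of $Y$, and let $I$ be the set
of $j$ with $|w_j|\ge\eps$ at that point. It is a simplex by \eqref{inJ}.
Nearby we have $|w_j|<\eps$ for $j\notin I$. So for these $j$ we may use
$y_j=G_s(w_j)$ as coordinates in place of $w_j$, and the condition
$w\in\cS$ reads $w_I\in\cS_I$. Thus $Y$ is locally the pull-back of the
projection
\[
\{(s,y)\ |\ y\in\hat X_{t(s)}\}\to[0,1]\times\C^I,\qquad
(s,y)\mapsto(s,y_I),
\]
under the map $(s,w_I)\mapsto(s,G_s(w_I))$ defined on $[0,1]\times\cS_I$.

At our point $y_j\ne0$ for $j\in I$ and $|I|\ge2$, so the source of the
projection is smooth there. An affine function can take arbitrary values
on the simplex $I$, so by \eqref{tangent} the projection is a submersion.
Therefore, near our point, $Y$ is a manifold and
$(s,w_I):Y\to[0,1]\times\cS_I$ is a submersion.

Lifting $\partial/\partial s$, we obtain locally a vector field $\eta$ on
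$Y$ such that
\[
ds(\eta)=1,\qquad dw_j(\eta)=0\ \text{ wherever }|w_j|\ge\eps.
\]
These conditions are convex and $\T$-invariant. A partition of unity and
averaging over $\T$ give a global invariant field satisfying them.
A coordinate whose modulus exceeds $\eps$ at one point of a trajectory
is constant along that trajectory. There are always two such coordinates,
so each trajectory stays in a compact subset of $Y$ and is defined for all
$s\in[0,1]$. We take for $\psi_s$ the flow of $\eta$.
\end{proof}

The open set $Z=Y_0/S^1\subset X_\tau$ contains all the $W_{a,s}$, by
Lemma \ref{erase}. Consider the homotopy
\begin{equation}\label{homotopy}
\Lambda_s=\mu_{t(s)}\circ G_s\circ\psi_s:
Z\to\Delta\setminus\{p_j\ |\ j\in A^\circ\}.
\end{equation}
It misses the points $p_j$ by \eqref{inJ} and Lemma \ref{gap}.
It starts at $\Lambda_0=\mu_\tau$. The map $\Lambda_1$ is smooth, and it
takes values in $\bar\Pi$ by Lemma \ref{twice}.
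We identify $V$ with $W$ by Corollary \ref{VW} and define
\[
\lambda=\Lambda_1|_W:W\to\bar\Pi.
\]
By \eqref{large}, $\psi_1$ takes $W$ diffeomorphically onto
\[
W'=\{w\in\cS\ |\ F(w)=0,\ G(w)\in\hat X\}/S^1,
\]
and on $W'$ the map $\lambda$ becomes $\mu\circ G$.

\subsection{Local models, pairs-of-pants and tori}

\begin{lem}\label{product}
In any chart \eqref{chart}, the maps $\lambda$ and
$\lambda_I\times\nu:Q_I\times K\to\Sigma_I\times B$ are diffeomorphic
over $O$, by a diffeomorphism covering the identity.
\end{lem}
\begin{proof}
Let $w$ represent a point of $W'$ over $O$. Clipped coordinates have the
largest possible modulus, so $|w_j|<\eps$ for $j\notin I$.
By \eqref{large}, $[w_I]\in Q_I$. Send $[w]$ to $([w_I],u)$, where $u$ is
the $K$-component of $[G(w)]\in X'$. By \eqref{chart},
$\mu(G(w))=(\lambda_I(w_I),\nu(u))$.

Conversely, let $([w_I],u)$ lie over $O$. There is a unique $y\in\hat X$
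over $X'$ with $y_I=G(w_I)$ and with $K$-component $u$. We have
$\max_{j\in I}|y_j|=1$, so $|y_j|<1$ for $j\notin I$ by the definition of
$O$. For these $j$ put $w_j=G^{-1}(y_j)$. Then $[w]\in W'$ by
\eqref{large}. The two maps are smooth and inverse to each other.
\end{proof}

\subsubsection*{The map $\lambda$ is a stratified fibration}
Let $p$ be a $(k,l)$-point and use the chart at $p$. Inside $O$, the point
$p$ has a neighborhood in $\bar\Pi$ of the form $U\times B_0$, where $U$ is
a ball about $0$ in $\Sigma_I$ and $B_0\subset B$ is a product of
intervals. Over $B_0$ the map $\nu$ is diffeomorphic to $\nu:K\to B$.
The flow of Lemma \ref{model} identifies $\lambda_I$ over $U$ with
$\lambda_I$ over the unit ball. Since $|I|=l-k+2$, Lemma \ref{product}
gives a model depending only on $k$ and $l$.

For an open $n$-cell $\Pi_I$ we have $|I|=2$, and we take
$\Delta'=\Delta$. Then $Q_I$ and $\Sigma_I$ are points, and
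$\bar\Pi\cap O=\Pi_I$. So over $\Pi_I$ the map $\lambda$ is a restriction
of the trivial $T^n$-bundle $\nu:(\C^*)^n\to\R^n$.

\subsubsection*{Proof of (2)}
Use the chart at the vertex of $U$. Here $|I|=n+2$, the factor $K$ is a
point, and the chart is the affine isomorphism
$x\mapsto(\ell_j(x))_{j\in I}$ from $\R^{n+1}$ to $\R^I/\R$.
The set $O$ contains all open cells adjacent to the vertex.
So $U\subset O$ is a star-shaped open neighborhood of $0$ in $\Sigma_I$.
By Lemmas \ref{product} and \ref{model},
$\lambda^{-1}(U)\approx\lambda_I^{-1}(U)\approx\PP_n$.

\subsubsection*{Proof of (3)}
Let $w,w'\in\cS$ represent two points of $W'$ over the same point of an
$n$-cell $\Pi_I$. Since $Q_I$ is a point, we may assume that $w_I=w'_I$.
The vectors $G(w)$ and $G(w')$ have the same image under $\mu$ and the
same largest modulus. So $G(w')=\theta G(w)$ for some $\theta\in\T$, and
$\theta_j=1$ for $j\in I$. The other coordinates lie in the disk where $G$
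is injective, so $w'=\theta w$.

Since $\psi_1$ is equivariant, the corresponding fiber in $W$ also lies in
a single $\T$-orbit. These orbits are isotropic in $\Pj$, and the fiber is
an $n$-torus. Hence it is Lagrangian in $W$.

\subsection{Lagrangian spheres}
\subsubsection*{Proof of (4) and (1)}
For $j\in A^\circ$ consider the smooth convex function
\[
h_j(x)=\sum_{i\ne j}\tau^{\ell_i(x)-\ell_j(x)},\qquad x\in\R^{n+1}.
\]
It tends to infinity with $x$, because $j$ is interior to $\Delta$.
We have $h_j(q_j)\le|A|\tau^{-\delta}<1$, while $h_j(q_i)>1$ for $i\ne j$.
So $\{h_j=1\}$ is a smooth $n$-sphere bounding a convex body that contains
$q_j$ and no other $q_i$.

Let $a_j=-1$ and $a_i=1$ for $i\ne j$. The map
$x\mapsto[\tau^{\ell_i(x)}]_{i\in A}$ embeds our sphere in $W_{a,0}$.
The image is Lagrangian, since the Fubini--Study form vanishes on the real
projective space. The composition of the embedding with $\mu_\tau$ is
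$\Phi$. So it has winding number $\pm1$ about $p_j$ and $0$ about the
other $p_i$.

Join $(a,0)$ to $(1,1)$ by a path in $(S^1)^A\times[0,1]$.
By Lemma \ref{erase} and Moser's theorem, the sphere moves along this path
to a Lagrangian embedding $\phi_j:S^n\to W$. The motion takes place in $Z$.
By \eqref{homotopy}, the cycle $\lambda\circ\phi_j$ therefore has the same
winding numbers. Lemma \ref{homology} now gives (4).

In particular, $\lambda_*$ is surjective on $H_n$, and (1) follows from the
second claim of Lemma \ref{homology}. Together with
Proposition \ref{exist}, this proves Theorem \ref{main}. \qed

\subsubsection*{Proof of Corollary \ref{lagr}}
For $j\in A^\circ$ choose an edge $\{j,j'\}$ of the triangulation such that
$j'$ has a larger first coordinate than $j$. Let $T_j$ be a fiber over
$\Pi_{\{j,j'\}}$. The intersection number $T_j\cdot\phi_i(S^n)$ is, up to
sign, the jump of the winding number of $\lambda\circ\phi_i$ across this
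cell. So it is $\pm1$ for $i\in\{j,j'\}$ and $0$ otherwise. If $A^\circ$ is
ordered by the first coordinate, these numbers form an invertible
triangular matrix. Also $T_i\cdot T_j=0$ for all $i,j$, since a fiber can
be moved within its cell. So the intersection matrix of the $2p_g$ classes
is non-degenerate. \qed

\end{document}
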